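# Smooth disorder destroys the phase coherence of a 2D Bose gas long before percolation

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a two-dimensional (2D) Bose gas at non-zero temperature in a slowly varying random potential. Such a gas is usually taken to be superfluid whenever its locally superfluid regions percolate. For the classical-field model we prove that the spatial average of the local superfluid phase-space density must also be at least 4. Given the universal jump of the clean gas, it follows that weak disorder shifts the transition by the highest value of the potential, and not by its percolation level. For laser speckle of strength $\Delta$ we derive the phase boundary from Kosterlitz–Thouless theory. The shift is $\frac12\Delta\ln(1/\Delta)$ to leading order, and the critical phase-space density rises where percolation predicts a fall. Coherence is lost while almost all of the gas is locally superfluid and its mean amplitude has changed only at order $\Delta^2$.

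## 1. Introduction

A thin film can stop superconducting in two ways. The amplitude of its order parameter can collapse, or the phase can become random while the amplitude survives. The dirty boson model attributes the disorder-driven transition to the second mechanism [1], and cold atoms allow the two to be separated. Beeler *et al.* [2] applied laser speckle to two planes of rubidium atoms and found that the interference visibility fell faster than the coherent fraction. They saw no sharp transition, and they named random Josephson arrays and percolation as possible descriptions.

A clean 2D gas loses coherence at the Berezinskii–Kosterlitz–Thouless (BKT) transition, where the superfluid phase-space density $D_s=n_s\lambda_{dB}^2$ jumps from 4 to zero [3, 4]. If the disorder correlation length $\sigma$ is much larger than the vortex core size $\xi$, each region behaves as a clean gas at its local chemical potential. The transition is then expected to be the percolation of the locally superfluid regions [5]. Bourdel [6] computed the resulting phase diagram, in which weak speckle favours superfluidity.

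The quantum Monte Carlo results of Carleo *et al.* [7] disagree with that diagram. They were obtained, however, with $\sigma$ equal to about two healing lengths, outside the limit where it is meant to hold. For superconducting films, the universal jump has been applied to an effective stiffness within Ginzburg–Landau and effective-medium approximations [8, 9].

Here we show that the percolation picture fails even as $\sigma\to\infty$. In 2D the conductance of a region does not grow with its size, so larger grains do not make a stiffer network. A gas near its BKT point has little stiffness to spare, and a few normal holes are enough to unbind its vortices. We prove this as a necessary condition for superfluidity, and then locate the transition with the Kosterlitz–Thouless (KT) renormalization group.

## 2. Model

Near the BKT point, a weakly interacting gas is described by a classical field $\psi_x=\rho_xe^{i\theta_x}$ on the square lattice [10], with

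$$\beta H=\frac J2\sum_{\langle xy\rangle}|\psi_x-\psi_y|^2+\beta\sum_x\Big[(V_x-\mu)|\psi_x|^2+\frac g2|\psi_x|^4\Big].\tag1$$

Here $\beta=1/k_BT$, $J=\beta\hbar^2/m$, and the lattice spacing is the unit of length. We restrict $\rho_x\le R$, where $R$ may be any fixed number. The proofs also cover the Josephson array (XY model), in which $\rho_x$ is a fixed, bounded, continuous and strictly increasing function of $\mu-V_x$.

The potential is $V_x=\Delta\,v(x/\sigma)$. The random field $v$ is continuous, stationary and mixing, and its law is invariant under quarter turns. We write $\mathbb E$ for the disorder average. For blue-detuned speckle, $v=|\mathcal E|^2$ with $\mathcal E$ a smooth isotropic complex Gaussian field, and $\mathbb P(v>u)=e^{-u}$. The region $v<u$ percolates for $u>0.52$ [6].

To define the stiffness, take a square of side $L$ with boundary field $\psi_x=Re^{ip\cdot x}$. Edges lying in the boundary count with half weight. With $Z(p)$ the partition function,

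$$K=\lim_{L\to\infty}K^{(L)},\qquad K^{(L)}=-L^{-2}\,\mathbb E\,\partial_{p_1}^2\ln Z\big|_{p=0},\qquad D_s=2\pi K .$$

Appendix A.2 shows that the limit exists and is non-decreasing in $\mu$. Let $K_0(\mu)$ be the stiffness of the clean gas, which is right-continuous. Let $\mu_0$, assumed finite, and $\mu_c$ be the thresholds above which $K_0$ and $K$ are positive. We measure the shift of the transition by

$$u_c=(\mu_c-\mu_0)/\Delta .$$

The percolation picture predicts $u_c=0.52$ for speckle.

Some of our results use two standard properties of the *clean* gas.

- **(C1)** The jump is universal: $K_0(\mu_0)=2/\pi$.
- **(C2)** The cusp is a square root: $\pi K_0-2=\sqrt t+O(t)$ as $t=(\mu-\mu_0)/E_0\downarrow0$, for some energy $E_0$.

For (1), both come from KT theory and are confirmed numerically. At weak coupling $\tilde g=mg/\hbar^2$, one has $E_0=\tilde gk_BT/(8\kappa')$ with $\kappa'=0.61(1)$ [10].

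For the XY model, (C1) is a theorem. Reference [11] proves that the free-box variance coefficient of the dual height function, which is $4\pi^2K_0$ in our notation, vanishes below the critical coupling and equals $8\pi$ at it.

## 3. Analysis

### 3.1 A necessary condition for superfluidity

Regard the local clean stiffness as a conductivity, and define its effective value

$$K_h=\inf_B\frac1{|B|}\,\mathbb E\inf_\phi\int_BK_0\big(\mu-\Delta v(z)\big)\,|e_1+\nabla\phi|^2\,d^2z .$$

Here $B$ ranges over squares and $\phi$ over smooth functions supported inside $B$.

**Theorem 1.** *The following hold for both models, without assuming (C1) or (C2).*

*(a) For every $\mu$, $\Delta$ and $\sigma$, either $K\ge2/\pi$ or $K=0$. If $K=0$, then for almost every potential $g_1(0,x)=\langle\psi_0\bar\psi_x\rangle$ decays faster than any power of $|x|$, in every Gibbs state.*

*(b) $\displaystyle\limsup_{\sigma\to\infty}K\le K_h\le\mathbb E\,K_0(\mu-\Delta v)$.*

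*In particular, the gas is normal for all large $\sigma$ whenever the average of the local $D_s$ is below 4.*

The proof is in Appendices A.1–A.4. Part (a) is the Nelson–Kosterlitz bound, proved for the clean XY model in [11]. We need it with fluctuating amplitudes and quenched disorder. Part (b) is a variational bound of Leggett's type [12], with the renormalized stiffness in place of the density.

The condition excludes the percolation line well beyond infinitesimal disorder. Table I of [10] gives $D_s=4\times2.37$ at $\mu-\mu_0=0.494\,\tilde gk_BT$. On the percolation line, the superfluid area fraction is $1-e^{-0.52}=0.405$. The average $D_s$ on that line is therefore at most $3.85$ for all $\Delta\le0.95\,\tilde gk_BT$.

For weak disorder, the condition fixes the leading shift. Put $\tau=\Delta/E_0$, and let $W$ be the Lambert function, $W(z)e^{W(z)}=z$.

**Theorem 2.** *Assume (C1). Then*

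$$\lim_{\Delta\to0}\,\liminf_{\sigma\to\infty}u_c=\lim_{\Delta\to0}\,\limsup_{\sigma\to\infty}u_c=\operatorname{ess\,sup}v .\tag2$$

*For blue-detuned speckle, assuming also (C2),*

$$\liminf_{\sigma\to\infty}u_c\ge\tfrac12W(8/\tau)-o(1)\qquad(\Delta\to0).\tag3$$

*Proof.* Set $\mu=\mu_0+\Delta u$. The function $K_0$ is bounded, vanishes below $\mu_0$, and tends to $2/\pi$ as $\mu\downarrow\mu_0$. Hence

$$\mathbb EK_0(\mu-\Delta v)\to\frac2\pi\,\mathbb P(v\le u)\qquad(\Delta\to0).$$

If $u<\operatorname{ess\,sup}v$, this limit is below $2/\pi$, and Theorem 1 gives $K=0$ for large $\sigma$. If $u=\operatorname{ess\,sup}v$ is finite, every site has $\mu-V_x\ge\mu_0$, and monotonicity (Appendix A.1) gives $K\ge2/\pi$. This proves (2).

For speckle, $v\ge0$ and (C2) give

$$\pi\,\mathbb EK_0\le(1-e^{-u})\big[2+\sqrt{\tau u}+O(\tau u)\big].$$

The equation $\sqrt{\tau u}=2e^{-u}$ is solved by $u=\frac12W(8/\tau)$. At any fixed distance below this value, the right side of the inequality is less than 2 for small $\tau$. ∎

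The transition is thus set by the tops of the barriers, however small their area. For the Josephson array, (2) holds with no unproved input.

### 3.2 The phase boundary in speckle

We now calculate the boundary itself, for $\tau\ll1$ and $\ell=\ln(\sigma/\xi)\gg1$. This subsection is a leading-order derivation within KT theory, not a mathematical theorem.

Let $X=\pi K-2$, and let $Y$ be $4\pi$ times the vortex fugacity, normalized as in [13]. Near the transition they flow with the logarithmic length scale $l$ as

$$dX/dl=-Y^2,\qquad dY/dl=-XY .\tag4$$

The gas is superfluid when $X\ge Y$. The invariant $X^2-Y^2$ is the parameter $t$ of (C2).

At scales below $\sigma$, each region flows with its own value $t=\tau(u-v)$, where $\mu=\mu_0+\Delta u$. The solution leaving the microscopic scale is $X=\sqrt t\coth(l\sqrt t)$, $Y=\sqrt t/\sinh(l\sqrt t)$. At the scale of the disorder, therefore,

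$$X-Y=G(t)\equiv\sqrt t\,\tanh\big(\tfrac12\ell\sqrt t\big).$$

Where $t<-\pi^2/\ell^2$, the flow runs away before reaching $\sigma$. These regions are normal holes.

A hole diverts the superflow, and it also holds a vortex at no cost in core energy. Let $n$ be the number density of holes and $c$ their logarithmic capacity, which for a disc is its radius. Put $f=\pi n\langle c^2\rangle$. Appendix A.5 shows that dilute, randomly oriented holes of any shape contribute

$$\delta X=-4f,\qquad\delta Y=+4f .\tag5$$

A uniform film with dilute holes therefore stays superfluid only while the material between the holes has

$$D_s\ge4(1+4f).\tag6$$

Beyond the scale $\sigma$, the remaining modulation of $X$ and $Y$ is irrelevant by the Harris criterion [14]. To first order only their spatial means survive. Equating the two means gives the phase boundary:

$$\boxed{\ \mathbb E\big[G(t)\,;\ t>-\pi^2/\ell^2\big]=8f\ }\tag7$$

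For speckle, $f\simeq\exp[-u-\pi^2/(\tau\ell^2)]$. Appendix A.5 derives this and estimates the neglected terms. Equation (7) has two simple limits.

For $\tau\ell^2\lesssim1/\ln\ell$, holes are negligible and $G\simeq t\ell/2-t^2\ell^3/24$. Since $v$ has unit mean and unit variance,

$$u_c-1\simeq\frac{\tau}{12}\ln^2\frac\sigma\xi .\tag8$$

The leading value $u_c=1$ is the one found numerically in [7]. The correction to it grows without bound as the disorder becomes smoother.

For $\tau\ell^2\gg1$, we have $G\simeq\sqrt t$. Equation (7) becomes $\sqrt{\tau u}=8e^{-u}$, so

$$u_c=\tfrac12W(128/\tau)+O\big(1/u_c+1/(\tau\ell^2)\big).\tag9$$

Thus $u_c\simeq\frac12\ln(1/\tau)-\frac12\ln\ln(1/\tau)$. The proved bound (3) reproduces both divergent terms, and lies below (9) by a constant that tends to $\ln4$.

### 3.3 Amplitude and visibility

For large $\sigma$, the density and $\langle|\psi|^4\rangle$ take their local clean values. In KT theory both pass smoothly through $\mu_0$. So does the quasi-condensate density $n_0=(2\langle|\psi|^2\rangle^2-\langle|\psi|^4\rangle)^{1/2}$ [10].

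Let $D_0$ be the clean critical phase-space density and $\chi=\partial D/\partial\mu$ at $\mu_0$. Expanding the mean density gives the boundary in the plane of phase-space density and disorder used in [2]:

$$D_c-D_0\simeq\chi\Delta\,(u_c-1).\tag{10}$$

Percolation predicts $-0.48\,\chi\Delta$. Equations (8) and (9) give a positive shift, and in the smooth limit its initial slope is infinite. The bound (3) alone already implies both this sign and this slope.

Now hold the mean density slightly above $D_0$ and raise $\Delta$. The chemical potential compensates the mean of the potential, so the mean of $n_0$ changes only by $O(\Delta^2)$. At the boundary (9), the normal holes cover a fraction $\sqrt{\tau u_c}/8$ of the plane, which tends to zero with $\Delta$. Yet $D_s$ drops there from 4 to zero. In this sense the transition involves the phase alone.

For two independent planes in the same potential, the mean-square fringe amplitude is $\sum_{x,y}|g_1(x,y)|^2$ [15]. In the superfluid, $g_1$ decays with an exponent of at most $1/4$, and the sum over $y$ diverges. In the normal phase it converges, by Theorem 1(a). The transition should therefore appear as a change in how the visibility scales with the imaged area.

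These results have limits. Theorems 1 and 2 concern the classical field, and for (1) the second rests on (C1) and (C2). That speckle remains superfluid above the boundary (7) is derived only within KT theory. The experiments [2, 5] had $\sigma\sim\xi$ and strong disorder, so we make no fit to their data and do not explain the visibility plateau reported in [2]. Weak speckle with larger grains in a box trap would test the sign of (10) directly.

## Appendix

### A.1 Inequalities for twisted partition functions

Consider finitely many sites with independent amplitudes, uniform phases, and weight

$$\exp\sum_eJ_e\cos(\nu_e\cdot\theta+a_e).$$

Each $\nu_e$ is an integer vector. Each $J_e$ is a non-negative constant or a non-negative multiple of $\rho_x\rho_y$. Model (1) has this form once its on-site terms are absorbed into the amplitude laws. Constraints such as $\theta_x=0$ are obtained as limits of infinite couplings.

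Let $Z(a)$ be the partition function and $F(a)=Z(a)/Z(0)$. Expanding in Bessel functions gives $F(a)=\langle e^{ij\cdot a}\rangle$, where $j$ is an integer current with a symmetric probability law. So $F$ is even, and $0<F\le1$ for real $a$. Put $Q(a)=\langle(j\cdot a)^2\rangle$.

Call model 1 *stronger* than model 2 if it is obtained by adding or raising constant couplings, raising local chemical potentials, or fixing amplitudes at $R$. The two models may coincide.

**Lemma.** *If model 1 is stronger than model 2, then for real $a$ and $b$,*

$$F_2(a+b)F_2(a-b)\ge F_2(a)^2F_1(b)^2,\tag{A1}$$

$$|F_2(a+ib)|\le F_2(a)F_1(ib).\tag{A2}$$

The method is Ginibre's duplication [16], used for twists in [17] and for unequal amplitude laws in Wells's inequality [18]. For Gaussian weights on a lattice, (A1) is due to Regev and Stephens-Davidowitz [19].

*Proof.* Write the phases of the two models as $\varphi-\varphi'$ and $\varphi+\varphi'$, with $\varphi$ and $\varphi'$ independent and uniform. For complex $\alpha$ and $\alpha'$, put $A=\nu_e\cdot\varphi+\alpha_e$ and $A'=\nu_e\cdot\varphi'+\alpha'_e$. Then

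$$J_1\cos(A-A')+J_2\cos(A+A')=(J_1+J_2)\cos A\cos A'+(J_1-J_2)\sin A\sin A' .$$

Expanding the exponential gives

$$Z_1(\alpha-\alpha')\,Z_2(\alpha+\alpha')=\sum_kc_k\Psi_k(\alpha)\Psi_k(\alpha').\tag{A3}$$

Here $\Psi_k$ is the $\varphi$-integral of a product of sines and cosines, so $\Psi_k(\bar\alpha)=\overline{\Psi_k(\alpha)}$. The coefficient $c_k$ is a positive multiple of the amplitude average of a product of factors $J_1\pm J_2$.

We claim that $c_k\ge0$. The identity

$$2(\rho_x\rho_y\pm\rho_x'\rho_y')=(\rho_x+\rho_x')(\rho_y\pm\rho_y')+(\rho_x-\rho_x')(\rho_y\mp\rho_y')$$

reduces this to $\langle(\rho+\rho')^r(\rho-\rho')^s\rangle\ge0$ at each site. That holds by symmetry when the two laws agree, and trivially when $\rho\ge\rho'$. If the chemical potentials differ by $\delta>0$, the joint law is a symmetric law times $e^{\beta\delta(\rho+\rho')(\rho-\rho')/2}$, and we expand this factor.

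Cauchy–Schwarz in (A3), with $\alpha=(a+b)/2$ and $\alpha'=(a-b)/2$, gives (A1). For $\alpha=(a+ib)/2$, the bound $|\sum c_k\Psi_k(\alpha)^2|\le\sum c_k|\Psi_k(\alpha)|^2$ is (A2). ∎

We use three consequences.

*Monotonicity.* Taking $a=0$ shows that strengthening lowers $F(b)$ and raises $F(ib)$ and $Q(b)$.

*Crude bounds.* Comparison with the fully pinned lattice gives

$$Q(b)\le JR^2|b|^2,\qquad \ln F(ib)\le JR^2\sum_e(\cosh b_e-1).$$

In a cell of fixed size, therefore, $\ln F(ib)=Q(b)/2+O(|b|^4)$ uniformly in the potential.

*Gaussian bounds.* Take equal models and expand (A1) and (A2) to second order in a small twist. This gives $\partial_s^2\ln F(sb)\ge-Q(b)$ and $\partial_s^2\ln F(isb)\ge Q(b)$. Hence

$$F(b)\ge e^{-Q(b)/2},\qquad F(ib)\ge e^{Q(b)/2}.\tag{A4}$$

### A.2 Stiffness and the smooth limit

In a box $\Lambda$ with pinned boundary, $F$ and $Q$ are unchanged when the gradient of a function vanishing on the boundary is added to the twist. For a constant twist $p$ on a square, rotation invariance gives $\mathbb EQ_\Lambda(p)=K^{(L)}L^2|p|^2$.

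*Cutting* a box means fixing $\psi=R$ on a grid of lines. This strengthens the model and factorizes it over the cells $B$, so

$$Q_\Lambda\le\sum_BQ_B,\qquad F_\Lambda(ib)\le\prod_BF_B(ib).$$

Leftover strips are controlled by the crude bounds. By subadditivity, $K=\lim K^{(L)}=\inf K^{(L)}$. It follows that $K_0$ is upper semicontinuous in $\mu$. Being non-decreasing, it is right-continuous.

To prove Theorem 1(b), fix a square $B$, a realization of $v$ and a test function $\phi$. Let $\Lambda$ be the lattice approximation of $\sigma B$. Replace the twist $e_1$ by $e_1+\nabla[\sigma\phi(x/\sigma)]$, and cut into cells of fixed side $d$. As $\sigma\to\infty$, both the potential and the twist become constant in each cell. Therefore

$$\limsup_{\sigma\to\infty}\frac{Q_\Lambda(e_1)}{|\Lambda|}\le\frac1{|B|}\int_BK_0^{(d)}(\mu-\Delta v)\,|e_1+\nabla\phi|^2\,d^2z .$$

Let $d\to\infty$, minimize over $\phi$, and average. Since $Q_\Lambda(e_1)/|\Lambda|$ is bounded, Fatou's lemma applies, and $K\le K^{(L)}$ gives the first inequality. The choice $\phi=0$ gives the second.

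### A.3 The gap in the stiffness

We make the energy–entropy argument of [3] rigorous. The plan of softly joining cells and summing over vortex positions is that of [11] for the clean XY model.

Take a square cell $B$ of side $L$ whose boundary phase increases linearly by $\gamma_1,\dots,\gamma_4$ along its sides, with $\sum\gamma_i=2\pi q$ and $q$ an integer. Let $P_B(\gamma)$ be its partition function divided by that at $\gamma=0$. This is $F$ at a twist linear in $\gamma$, so (A1) applies.

If $q=0$, bilinear interpolation of the boundary phase and (A4) give $P_B(\gamma)\ge e^{-C|\gamma|^2}$. If $\gamma$ and $\gamma'$ have the same winding, (A1) with $a=\gamma$ and $b=\gamma'-\gamma$ then gives

$$P_B(\gamma)^2\le C(\gamma,\gamma')\,P_B(\gamma'),\tag{A5}$$

uniformly in $L$ and in the potential.

**Step 1. If $K>0$ and $q\ne0$, then $\mathbb EP_B(\gamma)\to0$ as $L\to\infty$.**

Take a row of $N\ge2$ cells as one box, with transverse twist $b=e_2/L$. Stacking $N$ rows into a square shows that $\mathbb EQ(b)\ge NK$. By (A4),

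$$\mathbb E\ln F(isb)\ge s^2NK/2 .$$

Cutting into cells of side $d$ bounds $\ln F(isb)$ above by a sum that converges in mean to $s^2NK^{(d)}/2$, by the ergodic theorem. Letting $d\to\infty$, the two bounds show that $\ln F(isb)\to s^2NK/2$ in mean, for every real $s$.

Convergence of Laplace transforms implies convergence in law. So $j\cdot b$ is asymptotically Gaussian, in probability over the disorder, and

$$\mathbb EF(2\pi qb)\to e^{-2\pi^2q^2NK}.$$

The twist $2\pi qb$ is equivalent to a boundary phase that vanishes modulo $2\pi$ on the long sides and winds $q$ times along each end. Cutting between the cells bounds $F(2\pi qb)$ below by the product of the winding ratios of the two end cells.

Put $A_i=P_{B_i}(\gamma)^2$ for consecutive cells $B_i$. Evenness and (A5) give

$$\limsup_L\mathbb E[A_iA_k]\le Ce^{-2\pi^2K|i-k|}\qquad(i\ne k).$$

By stationarity, $(\mathbb EA_1)^2\le\mathbb E\big(N^{-1}\sum_{i\le N}A_i\big)^2$. The upper limit of the right side is $O(1/N)$, and $N$ is arbitrary.

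**Step 2. Growth of the vortex weight.**

Let $y_L=P_B(\frac\pi2,\frac\pi2,\frac\pi2,\frac\pi2)$. Suppose $K>0$, and fix $0<\epsilon\le1$ and a large integer $M$. We show that, as $L\to\infty$,

$$\mathbb E\ln y_{ML}\ge\mathbb E\ln y_L+\big[2-\pi(K^{(L)}+\epsilon)\big]\ln M-C-o(1),\tag{A6}$$

where $C$ does not depend on $M$.

Divide the square of side $ML$ into $M^2$ cells, and strengthen the model in three ways:

- Fix the amplitudes on the grid at $R$.
- Along each interior cell side, add infinite couplings to $\cos(\theta_{k+1}-2\theta_k+\theta_{k-1})$.
- Add a coupling $\epsilon L^2$ on one edge of each interior side.

The phase is now linear along each side $s$, with an increment $|\gamma_s|\le\pi L$. By monotonicity, $y_{ML}\ge I_1/I_0$, where

$$I=\sum_{\{q_B\}}\int\Gamma(\gamma)\,d\gamma,\qquad\Gamma=w\prod_BP_B,\qquad w=\exp\Big[\epsilon L^2\sum_s\big(\cos(\gamma_s/L)-1\big)\Big].$$

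The outer boundary winds uniformly once in $I_1$ and is untwisted in $I_0$. Each choice of the cell windings $q_B$ defines an affine space of increments. These spaces are parallel and carry the same Lebesgue measure, which is Haar measure on the group of piecewise linear phases. Also,

$$e^{-\epsilon|\gamma|^2/2}\le w\le e^{-2\epsilon|\gamma|^2/\pi^2}.$$

Let $I_*$ be the part of $I_0$ with all $q_B=0$ and $|\gamma|\le\sqrt L$. It is bounded below, uniformly in $L$ and in the potential. Step 1 and dominated convergence give $\mathbb E(I_0-I_*)\to0$. Hence $\mathbb E\ln(I_0/I_*)\to0$.

Let $\gamma^i$ be a fixed configuration in $I_1$ with winding 1 in cell $i$ and zero elsewhere. Every factor of $\Gamma$ obeys (A1), so

$$\Gamma(\gamma^i+\gamma)+\Gamma(\gamma^i-\gamma)\ge2\Gamma(\gamma^i)\Gamma(\gamma).$$

Integrate over the symmetric domain of $I_*$ and sum over the distinct sectors $i$. This gives $I_1\ge I_*\sum_i\Gamma(\gamma^i)$.

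We use only the cells at distance at least $M/4$ from the boundary, measured in cell units. There are at least $M^2/8$ of them. Take for $\gamma^i$ the increments of $\arg(z-z_i)+\phi(z)$, where $z_i$ is the centre of cell $i$. The correction $\phi$ matches the outer boundary condition, vanishes near cell $i$, and has $|\nabla\phi|\le C/M$.

Cell $i$ then contributes exactly its own $y_L$. In a cell at distance $r$, the interpolated phase gradient is a constant of length $1/r$ plus $O(r^{-2}+M^{-1})$. By (A4), the crude bound and the triangle inequality for $\sqrt Q$,

$$-\mathbb E\ln P_B\le\tfrac12\Big(\sqrt{K^{(L)}}/r+Cr^{-2}+C/M\Big)^2 .$$

The sum over cells is at most $\pi K^{(L)}\ln M+C$. Likewise $-\ln w\le\pi\epsilon\ln M+C$. Concavity of the logarithm in the sum over $i$ supplies the entropy $\ln(M^2/8)$, and (A6) follows.

Suppose now that $0<K<2/\pi$. Choose $\epsilon$ small and $M$ large, so that the increment in (A6) exceeds 1 for all large $L$. Since $\mathbb E\ln y_L$ is finite, iteration gives $\mathbb E\ln y_{M^kL}\to+\infty$. This contradicts $y\le1$.

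### A.4 Decay of correlations when $K=0$

We combine the complex shift of McBryan and Spencer [20] with (A2). Take a box $[-L,L]^2$ that excludes $x$, with $L$ a multiple of $d$ and comparable to $|x|$. Let $h(z)=A\ln(L/\max(|z|,1))$ for $|z|\le L$, and $h=0$ otherwise.

Condition on $\rho_0$ and on the field outside the interior of the box. Shift the contours by $\theta\to\theta+ih$. At fixed $\theta_0$, the remaining integral is a partition function at twist $a+i\nabla h$, where the real twist $a$ encodes the fixed phases. Apply (A2), taking for model 1 the box cut into cells of side $d$ with a corner at the origin. This gives

$$|g_1(0,x)|\le R^2L^{-A}\prod_BF_B(i\nabla h).$$

For a cell at distance $r$,

$$\ln F_B(i\nabla h)\le\frac{A^2}{2r^2}\big[Q_B(e_1)+Q_B(e_2)\big]+O(r^{-3}).$$

The cells that meet the circle $|z|=L$ add only $o(1)$ in total. The bracket has mean $2d^2K^{(d)}$. The ergodic theorem and summation by parts then give, almost surely,

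$$|g_1(0,x)|\le L^{-A+2\pi K^{(d)}A^2+o(1)} .$$

If $K=0$, the exponent can be made arbitrarily negative by choosing first $A$ and then $d$ large. This completes the proof of Theorem 1.

### A.5 Dilute holes

Outside the holes, the free energy is $\frac K2\int|\nabla\theta|^2$ with $K\simeq2/\pi$. No supercurrent enters a hole, and the winding $q$ around it is a free integer. Map the exterior of the unit circle conformally onto the exterior of a hole by

$$z=c\zeta+c_0+c_1/\zeta+\cdots .$$

The leading coefficient $c$ is the capacity.

*Fugacity.* The circulating flow is $\theta=q\arg\zeta$. Its energy out to radius $r$ is $\pi Kq^2\ln(r/c)$. For $|q|=1$, the Boltzmann factor is $(c/r)^{\pi K}\simeq c^2/r^2$. An area $r^2$ contains $nr^2$ holes, so the fugacity is $n\langle c^2\rangle$ and $\delta Y=4f$. Higher windings are of higher order in $f$.

*Stiffness.* A unit flow at angle $\alpha$ has the complex potential

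$$c\big(\zeta e^{-i\alpha}+e^{i\alpha}/\zeta\big)=ze^{-i\alpha}+\text{const}+\big(c^2e^{i\alpha}-cc_1e^{-i\alpha}\big)/z+\cdots .$$

The term in $c_1$ vanishes on averaging over the orientation of the hole. What remains is the dipole of a disc of radius $c$. Dilute insulating discs reduce a conductivity by the factor $1-2\pi n\langle c^2\rangle$, so $\delta X=-4f$. This establishes (5). Pairs of holes enter at order $f^2$, up to logarithms.

*Speckle.* The holes are the regions $v>v_*=u+\pi^2/s$, where $s=\tau\ell^2$. Near a peak of height $v_0\gg1$, the field $\mathcal E$ equals its peak value times the isotropic covariance function, plus a fluctuation that does not grow with $v_0$. Thus

$$v=v_0(1-kr^2)+O(\sqrt{v_0}\,r^2)$$

for a constant $k$. The holes are discs up to a relative distortion $v_*^{-1/2}$. The quantity $\pi c^2$ exceeds the area only at second order in the distortion, so $f=e^{-v_*}[1+O(1/v_*)]$.

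*Neglected terms.* The function $G$ has a pole at the edge of a hole, which is cut off where $Y\sim1$. This thin layer contributes $O(f\ln\ell/(s\ell))$ to (7). For $s\gtrsim1/\ln\ell$, that is small compared with $f$. For smaller $s$, the layer and the holes are both suppressed by $e^{-\pi^2/s}$ and are negligible beside the terms kept in (8).

Cubic terms in (4) shift $\ell$ by $O(\ln\ell)$. Replacing $X$ and $Y$ by their means is exact for a uniform gas and to first order in their fluctuations, so its error is quadratic in those fluctuations. In the regime of (8) the error is $O(\tau^2\ell^2)$, smaller by $1/\ell$ than the term kept. In the regime of (9) it is $O(\tau)$ up to logarithms, while the terms kept are of order $\sqrt\tau$.
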